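\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Nonlinear stability and instability of flock rings]
{Nonlinear Stability and Instability of Flock Rings for 2nd Order Models in Swarming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the nonlinear stability of a flock in two second order swarming
models with the stability of its shape in the first order model. For analytic
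potentials the two are always equivalent under Cucker-Smale alignment. Under
self-propulsion they are equivalent provided that no eigenvector of the Hessian
displaces all particles perpendicularly to the motion. No nondegeneracy is
assumed. For power law potentials we obtain the equivalence for flock rings with
any number $N\ge3$ of particles and almost all exponents. We then show that it
does not hold for all exponents: for every odd $N\ge7$ there is a power law
whose ring is a nondegenerate local minimizer of the energy and whose flock ring
is nonlinearly unstable.
\end{abstract}

\maketitle

\section{Introduction}

Individual based models describe a swarm by one differential equation for each
of its $N$ members. They typically combine repulsion at short range, attraction
at long range, and a rule for the velocities, such as a preferred speed or a
tendency to align. The simplest pattern they produce is the flock, a rigid
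formation in uniform translation. This paper asks when a flock survives small
perturbations.

We work in the plane, with a radial potential $W(x)=k(|x|)$. The first model is
the self-propelled system of \cite{LRC,DCBC},
\begin{equation}\label{model}
\dot x_j=v_j,\qquad
\dot v_j=(\alpha-\beta|v_j|^2)v_j-\frac1N\sum_{l\ne j}\nabla W(x_j-x_l),
\qquad\alpha,\beta>0 .
\end{equation}
The second has a Cucker-Smale term \cite{CS} with a positive, locally Lipschitz
weight $g$,
\begin{equation}\label{model2}
\dot x_j=v_j,\qquad
\dot v_j=\frac1N\sum_{l\ne j}g(|x_j-x_l|)(v_l-v_j)-\frac1N\sum_{l\ne j}\nabla W(x_j-x_l).
\end{equation}
In both, the shape of a flock is an equilibrium of the first order model
\begin{equation}\label{first}
\dot x_j=-\frac1N\sum_{l\ne j}\nabla W(x_j-x_l).
\end{equation}
Our main example is the ring of $N$ equally spaced particles for the power laws
\begin{equation}\label{power}
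k(r)=\frac{r^a}{a}-\frac{r^b}{b},\qquad a>b>0 .
\end{equation}

The linear stability of rings in \eqref{first} was analyzed in \cite{KSUB,BKSUV}.
Albi, Balagu\'e, Carrillo and von Brecht \cite{ABCV} proved that the
linearization of \eqref{model} or \eqref{model2} at a flock ring has an
eigenvalue with positive real part if and only if that of \eqref{first} does.
Carrillo, Huang and Martin \cite{CHM} obtained nonlinear stability for
\eqref{model}. They assume that the shape is a nondegenerate, non-collinear
local minimizer of the interaction energy. They also need a technical
hypothesis, their (H5), which excludes eigenvectors of the Hessian that displace
every particle perpendicularly to the motion. We call such eigenvectors
\emph{transverse modes}; the linearized friction does not damp them. Popovici
\cite{Pop} treated the potential $|x|^2/2$, whose flocks are single points and
do have transverse modes, and proved stability with the rate $t^{-1/2}$. For
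\eqref{model2}, energy arguments give alignment of the velocities under
confining potentials \cite{CMRT}.

These results suggest the following nonlinear form of the theorem of \cite{ABCV}.
\begin{equation}\tag{$*$}\label{star}
\textit{A flock is stable if and only if its shape is stable in the first order model.}
\end{equation}
Our main results determine how far \eqref{star} is true.
\begin{itemize}
\item For \eqref{model} with an analytic potential, \eqref{star} holds for every
flock without transverse modes, however degenerate (Theorem~\ref{thm:main}).
For \eqref{model2} it holds for every flock (Theorem~\ref{thm:CS}). In the
stable case each nearby solution converges to a single flock.
\item For flock rings of \eqref{model} with the potential \eqref{power},
\eqref{star} holds for all $N\ge3$, all $\alpha,\beta$ and all directions of
motion, when $(a,b)$ lies outside an explicit null set $\Sigma_N$
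(Theorem~\ref{thm:generic}).
\item For every odd $N\ge7$, \eqref{star} is \emph{false} at some points of
$\Sigma_N$, even though the ring is a nondegenerate local minimizer
(Theorem~\ref{thm:counter}). In particular (H5) cannot be removed from
\cite{CHM}. For even $N\ge6$, $N\ne8$, the same construction gives stable
flock rings.
\end{itemize}

The positive results use the \L ojasiewicz inequality \cite{Loj} in the way of
Haraux and Jendoubi \cite{HJ} and of Absil and Kurdyka \cite{AK}. The energy of
\eqref{model} is not monotone, and we repair it with a corrector of the kind
familiar from control theory and hypocoercivity \cite{Vil}. The instability is
found on a center manifold, a tool also used in \cite{Pop}. A transverse wave
running around the ring creates a longitudinal force at twice its frequency.
When $N$ is odd, this force can transfer energy from the self-propulsion to the
wave.

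Section~\ref{sec:def} contains the definitions. Section~\ref{sec:general} treats
general flocks in both models. Section~\ref{sec:rings} is devoted to flock
rings, and Section~\ref{sec:counter} to the exceptional exponents.

\section{Flock solutions \& interaction energy}\label{sec:def}

For $N$-tuples of real or complex scalars or vectors we write
$\ip yz=\frac1N\sum_jy_j\cdot\bar z_j$, $\|z\|^2=\ip zz$ and
$z_\av=\frac1N\sum_jz_j$. Products of tuples are taken entrywise, and a vector
of $\R^2$ is identified with a constant tuple. Let $J$ be the rotation by
$\pi/2$. For this inner product, \eqref{first} is the gradient flow of
\[
E(x)=\frac1{2N^2}\sum_{j\ne l}W(x_j-x_l).
\]
A small change of velocity makes the center of mass drift away linearly in time,
so we use the centered positions $X=x-x_\av$. They lie in
$\mathcal X=\{X:X_\av=0\}$, and both second order models are closed systems for
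$(X,v)$.

\begin{definition}
A \emph{flock} is an equilibrium $(X^*,u_0)$ with $\nabla E(X^*)=0$ and
$u_0\in\R^2$, where $|u_0|=\sqrt{\alpha/\beta}$ in the case of \eqref{model}.
It is \emph{stable} if it is Lyapunov stable in the variables $(X,v)$. It is
\emph{orbitally unstable} if solutions starting arbitrarily close to it leave a
fixed neighborhood of the whole family
$\mathcal T=\{(e^{tJ}X^*,e^{t'J}u_0):t,t'\in\R\}$.
\end{definition}

Let $\HH=D^2E(X^*)$. It annihilates constant tuples and $JX^*$. We call $X^*$ a
\emph{nondegenerate minimizer} if $\HH$ is positive definite on the orthogonal
complement of these vectors.

\begin{definition}
A \emph{transverse mode} of a flock of \eqref{model} is an eigenvector
$\xi\in\mathcal X$ of $\HH$ with $\xi_j\cdot u_0=0$ for all $j$.
\end{definition}

Throughout we assume that, near $X^*$, the energy is $C^2$ and
\begin{equation}\label{loj}
|E(X)-E(X^*)|^{1-\vartheta}\le C\|\nabla E(X)\|\qquad\text{for some }\vartheta\in(0,\tfrac12].
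\end{equation}
By \cite{Loj} this is automatic when $E$ is real analytic near $X^*$. That
covers power law and Morse potentials at any configuration of distinct points.
At a nondegenerate minimizer, \eqref{loj} holds with $\vartheta=\frac12$ by
Taylor's formula.

Rescaling time by $|u_0|$ changes $(\alpha,\beta,W)$ in \eqref{model} into
\begin{equation}\label{scaling}
\big(\alpha/|u_0|,\ \alpha/|u_0|,\ W/|u_0|^2\big).
\end{equation}
In the proofs we therefore take $\alpha=\beta$ and $u_0=e_1$. We write
$z=z^\parallel e_1+z^\perp e_2$ and $Uz=z^\parallel e_1$. The velocity equation
becomes
\[
\dot v=-\alpha sv-\nabla E(X),\qquad s_j=|v_j|^2-1 .
\]

\begin{lemma}\label{lem:energy}
Let $e=v_\av/|v_\av|$ and $L=E(X)-E(X^*)+\frac12\|v-e\|^2$. Along \eqref{model},
\[
\dot L=-\frac{\alpha}{2N}\sum_js_j\big(s_j+|v_j-e|^2\big).
\]
\end{lemma}

\begin{proof}
We have $\ip{v-e}{\dot e}=(v_\av-e)\cdot\dot e=0$, and $\nabla E$ is orthogonal
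to constants. Hence $\dot L=-\alpha\ip{sv}{v-e}$. Finally
$2v_j\cdot(v_j-e)=s_j+|v_j-e|^2$.
\end{proof}

\section{Nonlinear stability analysis for flocks}\label{sec:general}

We first record \L ojasiewicz's length argument in the form that we need.

\begin{lemma}\label{lem:length}
Let $y^*$ be an equilibrium of a locally Lipschitz system $\dot y=\mathcal F(y)$.
Suppose that on a closed ball centered at $y^*$ there are a $C^1$ function $\LL$
with $\LL(y^*)=0$ and a continuous function $\rho\ge0$ such that
\[
|\mathcal F|\le C\rho,\qquad|\LL|^{1-\vartheta}\le C\rho,\qquad\dot\LL\le-c\rho^2 .
\]
\begin{enumerate}
\item[(a)] If $\LL\ge0$ near $y^*$, then $y^*$ is stable and every nearby
solution converges to a point where $\rho=\LL=0$. The rate is exponential if
$\vartheta=\frac12$, and $O(t^{-\vartheta/(1-2\vartheta)})$ otherwise.
\item[(b)] If not, there is $c'>0$ such that solutions starting arbitrarily
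close to $y^*$ reach a point of the ball where $\LL\le-c'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A solution that meets $\{\rho=0\}$ is constant. Along any other solution in the
ball $\LL$ decreases strictly, and $\Phi=\operatorname{sgn}(\LL)|\LL|^\vartheta$
satisfies $-\dot\Phi=\vartheta|\LL|^{\vartheta-1}|\dot\LL|\ge c\rho$, except
possibly at one time. Thus
\begin{equation}\label{length}
\int_{t_1}^{t_2}|\dot y|\,dt\le C\int_{t_1}^{t_2}\rho\,dt\le C\big(\Phi(t_1)-\Phi(t_2)\big).
\end{equation}
In case (a) the right side is at most $C\LL(t_1)^\vartheta$. So nearby solutions
stay close, have finite length, and converge to a zero of $\rho$. The rates
follow from $\dot\LL\le-c\LL^{2-2\vartheta}$.

In case (b), start at a point close to $y^*$ with $\LL<0$. Then
$\dot\LL\le-c|\LL(0)|^{2-2\vartheta}$, so the solution leaves the ball. By
\eqref{length}, at the exit time $C|\LL|^\vartheta$ is at least half the radius.
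\end{proof}

We also need the following estimate, valid near a local minimizer $X^*$:
\begin{equation}\label{gradbound}
\|\nabla E(X)\|^2\le C\big(E(X)-E(X^*)\big).
\end{equation}
It follows from $E(X^*)\le E(X-t\nabla E(X))\le E(X)-\frac t2\|\nabla E(X)\|^2$,
with $t>0$ small and fixed.

\subsection{Flocks with self-propulsion}

Put
\[
f=\nabla E(X),\qquad w=v-v_\av,\qquad\sigma=|v_\av|-1,\qquad
Y=(f,w,\sigma)\in\mathcal X\times\mathcal X\times\R .
\]
The flocks are the zeros of $Y$, and
$L=E(X)-E(X^*)+\frac12\|w\|^2+\frac12\sigma^2$. Using the force $f$ as a
variable, in place of $X-X^*$, is what allows $\HH$ to have an arbitrary kernel.

\begin{lemma}\label{lem:lyap}
Suppose that the flock has no transverse mode. There is a quadratic form
$\mathcal B\ge0$ such that, for each small $\epsilon>0$, the function
$\LL=L-\epsilon\mathcal B(Y)$ satisfies $\dot\LL\le-c\|Y\|^2$ near the flock.
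\end{lemma}

\begin{proof}
We have $v_j=(1+\sigma)e+w_j$, so $s_j=2\sigma+2e\cdot w_j+O(\|Y\|^2)$. Also
$\dot f=D^2E(X)w$. As $(X,v)$ tends to the flock, \eqref{model} and
Lemma~\ref{lem:energy} give
\[
\dot Y=\mathcal AY+o(\|Y\|),\qquad\dot L=-2\alpha\|\mathcal DY\|^2+o(\|Y\|^2),
\]
where $\mathcal AY=(\HH w,\,-f-2\alpha Uw,\,-2\alpha\sigma)$ and
$\mathcal DY=(Uw,\sigma)$.

We claim that $\int_0^1\|\mathcal De^{t\mathcal A}Y\|^2dt\ge c_1\|Y\|^2$ with
$c_1>0$. The zeros of the integral form an $\mathcal A$-invariant subspace of
$\ker\mathcal D$. If it were nontrivial, its complexification would contain an
eigenvector. Then $\sigma=0$, $Uw=0$, $\HH w=\lambda f$ and $f=-\lambda w$. So
$w\ne0$ and $\HH w=-\lambda^2w$, and the real or imaginary part of $w$ is a
transverse mode. This proves the claim.

Let $\mathcal B(Y)=\int_0^1(1-t)\|\mathcal De^{t\mathcal A}Y\|^2dt$. Integration
by parts gives
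\[
D\mathcal B(Y)\,\mathcal AY=-\|\mathcal DY\|^2+\int_0^1\|\mathcal De^{t\mathcal A}Y\|^2dt .
\]
Therefore
$\dot\LL\le-(2\alpha-\epsilon)\|\mathcal DY\|^2-\epsilon c_1\|Y\|^2+o(\|Y\|^2)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(X^*,u_0)$ be a flock of \eqref{model} that satisfies \eqref{loj} and has no
transverse mode. The following are equivalent:
\begin{enumerate}
\item[(i)] $X^*$ is a local minimizer of $E$, not necessarily strict;
\item[(ii)] $X^*$ is Lyapunov stable for \eqref{first};
\item[(iii)] the flock is stable.
\end{enumerate}
If they hold, every nearby solution converges to a flock with energy $E(X^*)$, at
the rate given in Lemma~\ref{lem:length}. If they fail, the flock is orbitally
unstable.
\end{theorem}

\begin{proof}
The equivalence of (i) and (ii) is due to \cite{AK}. It is Lemma~\ref{lem:length}
with $\LL=E-E(X^*)$ and $\rho=\|\nabla E\|$.

For \eqref{model}, take $\LL$ from Lemma~\ref{lem:lyap} and $\rho=\|Y\|$. The
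vector field is $O(\|Y\|)$. Since $|\LL|\le|E-E(X^*)|+C\|Y\|^2$, inequality
\eqref{loj} gives $|\LL|^{1-\vartheta}\le C\|Y\|$. So Lemma~\ref{lem:length}
applies.

If (i) holds, then $L\ge c\|Y\|^2$ by \eqref{gradbound}. Hence $\LL\ge0$ for
small $\epsilon$, and we are in case (a). If (i) fails, there are $X$ arbitrarily
close to $X^*$ with $\LL(X,u_0)\le E(X)-E(X^*)<0$, and we are in case (b). As
$\LL$ is continuous and vanishes on $\mathcal T$, the instability is orbital.
\end{proof}

\begin{remark}
Under the hypotheses of \cite{CHM} there is no transverse mode, (i) holds, and
$\vartheta=\frac12$. Theorem~\ref{thm:main} then gives their exponential
stability theorem.
\end{remark}

\subsection{Flocks with Cucker-Smale alignment}

Here every relative motion is damped, and no condition on the modes is needed.

\begin{theorem}\label{thm:CS}
The conclusions of Theorem~\ref{thm:main} hold for every flock of \eqref{model2}
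that satisfies \eqref{loj}.
\end{theorem}

\begin{proof}
Now $v_\av$ is constant and $\dot w=-f-G(X)w$, where near $X^*$
\[
\ip{G(X)w}w=\frac1{2N^2}\sum_{j\ne l}g(|X_j-X_l|)\,|w_j-w_l|^2\ge c\|w\|^2 .
\]
As in \cite{HJ}, let $\LL=E-E(X^*)+\frac12\|w\|^2+\epsilon\ip fw$ and
$\rho^2=\|f\|^2+\|w\|^2$. For small $\epsilon$,
\[
\dot\LL=-\ip{Gw}w+\epsilon\big(\ip{D^2E\,w}w-\|f\|^2-\ip f{Gw}\big)\le-c\rho^2 .
\]
Near a local minimizer $\LL\ge0$ by \eqref{gradbound}, and $\LL=E-E(X^*)$ when
$w=0$. We conclude with Lemma~\ref{lem:length} as before.
\end{proof}

\section{Stability for flock rings}\label{sec:rings}

From now on we consider \eqref{model}, with $N\ge3$ and $k$ analytic on
$(0,\infty)$. A \emph{flock ring} is a flock with
$X^*_j=R(\cos\theta_j,\sin\theta_j)$ and $\theta_j=\theta_0+2\pi j/N$. Since
$u_0=e_1$, the angle $\theta_0$ is the orientation of the ring relative to its
motion. With $\phi_l=2\pi l/N$ and $r_l=2R\sin(\pi l/N)$, the radius solves
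\begin{equation}\label{radius}
\sum_{l=1}^{N-1}r_lk'(r_l)=0 .
\end{equation}
All congruences below are modulo $N$.

\subsection{Transverse modes}

Let $P=\frac12(k''+k'/r)$ and $Q=\frac12(k''-k'/r)$, and define the even,
$N$-periodic sequences
\[
p_n=\frac1N\sum_{l=1}^{N-1}P(r_l)(1-\cos n\phi_l),\qquad
c_m=\frac1N\sum_{l=1}^{N-1}Q(r_l)(\cos m\phi_l-\cos\phi_l).
\]
In the notation of \cite{ABCV}, $p_{m+1}=-I_1(m)$ and $c_m=-I_2(m)$. Note that
$c_{\pm1}=0$, and that $c_0=p_1$ by \eqref{radius}.

At a point with polar coordinates $(r,\varphi)$,
\[
D^2W=P(r)\,\mathrm{Id}+Q(r)
\begin{pmatrix}\cos2\varphi&\sin2\varphi\\ \sin2\varphi&-\cos2\varphi\end{pmatrix},
\]
and $e^{2i\varphi}=-e^{i(2\theta_j+\phi_l)}$ at $X^*_j-X^*_{j+l}$. Put
$\chi_n=(e^{in\theta_j})_j\in\C^N$. In the splitting $(z^\parallel,z^\perp)$, the
blocks of $\HH$ are therefore
\begin{equation}\label{blocks}
\HH_{11}=\PP+\frac{\QQ+\QQ^*}2,\qquad\HH_{22}=\PP-\frac{\QQ+\QQ^*}2,\qquad
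\HH_{12}=\HH_{21}=\frac{\QQ-\QQ^*}{2i},
\end{equation}
where $\PP\chi_n=p_n\chi_n$, $\QQ\chi_n=c_{n+1}\chi_{n+2}$ and
$\QQ^*\chi_n=c_{n-1}\chi_{n-2}$.

Call an index $n\not\equiv0$ \emph{free} if $c_{n-1}=c_{n+1}=0$. In that case
$\chi_ne_1$ and $\chi_ne_2$ are both eigenvectors of $\HH$ with eigenvalue $p_n$.
We also set
\[
\Delta=\prod_{\mu\in\{0,\,2p_1\}}\big[(p_1-\mu)(p_3-\mu)-c_2^2\big].
\]

\begin{lemma}\label{lem:modes}
Suppose that $N$ is odd, or that $N$ is even and $\Delta\ne0$. For every
$\theta_0$, the transverse modes span the space of all $ye_2$ with $y$ real and
in the span of $\{\chi_n:n\text{ free}\}$.
\end{lemma}

\begin{proof}
One inclusion was just noted. Let $ye_2$ be a transverse mode with eigenvalue
$\mu$. By \eqref{blocks}, $(\PP-\mu)y=\QQ y=\QQ^*y$. The coefficients
$\hat y_n=\ip y{\chi_n}$ thus satisfy $\hat y_0=0$ and
\begin{equation}\label{rec}
(p_n-\mu)\hat y_n=c_{n-1}\hat y_{n-2}=c_{n+1}\hat y_{n+2}.
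\end{equation}
The real $N$-periodic sequence $t_n=(p_n-\mu)|\hat y_n|^2$ obeys
$t_n=c_{n+1}\hat y_{n+2}\overline{\hat y_n}=\overline{t_{n+2}}$, so $t_{n+2}=t_n$.
Hence $t_n=t_0=0$ for even $n$, and for all $n$ if $N$ is odd.

Suppose that $N$ is even and $t_n\ne0$ for odd $n$. Computing $t_nt_{n+2}$ in two
ways gives $(p_n-\mu)(p_{n+2}-\mu)=c_{n+1}^2$ for odd $n$. The case $n=-1$ gives
$\mu\in\{0,2p_1\}$, and then $n=1$ gives $\Delta=0$, which is excluded.

So $t_n=0$ for all $n$, and every term in \eqref{rec} vanishes. Thus
$c_{n\pm1}\hat y_n=0$ for all $n$.
\end{proof}

\subsection{Reduction to a center manifold}

Since $c_1=0$, the single equation $c_3=0$ makes $\pm2$ free. We study this case
under the following hypothesis.
\begin{itemize}
\item[(S)] $N=4$ or $N\ge6$; the ring is a nondegenerate minimizer; the free
indices are exactly $n\equiv\pm2$; and $\Delta\ne0$ if $N$ is even.
\end{itemize}
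Let $\omega=\sqrt{p_2}$, let $V\subset\C^N$ be the span of $\chi_{\pm2}$, and let
$\Pi$ be the orthogonal projection onto $V$. Denote by $E_3$ and $E_4$ the second
and third derivatives of $\nabla E$ at $X^*$, extended complex multilinearly.
By $\HH^{-1}$ we mean the inverse on $(\ker\HH)^\perp$. For $\zeta\in V$ put
\[
s_0=2\omega^2\big(|\zeta|^2-\|\zeta\|^2\big)\in\R^N,\qquad
F=-\tfrac12E_3(\zeta e_2,\zeta e_2),
\]
and let $(\Xi,S)\in\C^{2N}\times\C^N$ solve
\begin{equation}\label{second}
(\HH-4\omega^2)\Xi+Se_1=F,\qquad
\Xi^\parallel=\frac i{4\omega}\Big(\frac S\alpha+\omega^2\zeta^2\Big).
\end{equation}

We use the center manifold theorem \cite{Carr} in the following form. Suppose
that all eigenvalues at an equilibrium of a smooth system have nonpositive real
part. Then there is a locally invariant manifold, of any prescribed finite
smoothness, which is tangent to the spectral subspace of the imaginary axis and
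contains all nearby equilibria. If the equilibrium is stable within this
manifold, then it is stable, and each nearby solution is exponentially asymptotic
to a solution on the manifold.

\begin{lemma}\label{lem:center}
Under {\rm(S)}, a center manifold at the flock ring has coordinates
$(\eta,\zeta)\in\R^2\times V$, in which the flock is the origin, $\mathcal T$ is
$\{\zeta=0\}$, and
\begin{equation}\label{reduced}
\dot\eta=O(\|\zeta\|^3),\qquad
\dot\zeta=-i\omega\zeta+\mathsf C_\eta(\zeta)+O(\|\zeta\|^4).
\end{equation}
Here $\mathsf C_\eta$ is a homogeneous cubic depending continuously on $\eta$.
With $\xi_0=-\HH^{-1}\big(\alpha s_0e_1+E_3(\zeta e_2,\bar\zeta e_2)\big)$,
\begin{equation}\label{cubic}
\mathsf C_0(\zeta)=\Pi\Big\{-\frac\alpha2s_0\zeta+\frac12S\bar\zeta
-\frac i{2\omega}\Big[E_3(\zeta e_2,\xi_0)+E_3(\bar\zeta e_2,\Xi)
+\frac12E_4(\zeta e_2,\zeta e_2,\bar\zeta e_2)\Big]^\perp\Big\},
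\end{equation}
and
\begin{equation}\label{rate}
4\omega^2\Re\ip{\mathsf C_0(\zeta)}\zeta
=-\alpha\|s_0\|^2-\frac1\alpha\|S\|^2+\omega^2\Re\ip S{\zeta^2}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the spectrum.} Write $X=X^*+\xi$ and $v=e_1+\nu$. The
linearization is $\dot\xi=\nu-\nu_\av$, $\dot\nu=-\HH\xi-2\alpha U\nu$. For an
eigenvalue $\lambda\ne0$ we have $\nu\ne0$ and
$(\lambda^2+2\alpha\lambda U+\HH)\nu=0$. Pairing with $\nu$, as in \cite{ABCV},
gives $\Re\lambda\le0$, with equality only if $U\nu=0$. In that case
$\nu\in Ve_2$ and $\lambda=\pm i\omega$, by Lemma~\ref{lem:modes}. These
eigenvalues are semisimple, because $\{\xi,\nu\in Ve_2\}$ and its orthogonal
complement are both invariant. Since $-2i\omega$ is not an eigenvalue,
\eqref{second} has a unique solution.

The kernel is spanned by $(JX^*,0)$ and $(0,e_2)$, and is the tangent plane to
$\mathcal T$. If $\nu-\nu_\av=tJX^*$ and $-\HH\xi-2\alpha U\nu=t'e_2$, then
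pairing the second equation with $e_2$ and $JX^*$ gives $t'=t=0$. So zero is
semisimple as well.

\emph{Step 2: coordinates.} Step 1 applies at each point of $\mathcal T$, with
the same $\omega$ and $V$. At nearby points of $\mathcal T$ the tangent space of
the center manifold is invariant under the linearization, so by continuity it is
the center subspace there. We may thus choose coordinates in which $\eta$
parametrizes $\mathcal T$ and, in the frame of the flock $\eta$,
\begin{equation}\label{firstorder}
\xi=(\zeta+\bar\zeta)e_2+O(\|\zeta\|^2),\qquad
\nu=-i\omega(\zeta-\bar\zeta)e_2+O(\|\zeta\|^2).
\end{equation}
Then $\dot\eta$ and $\dot\zeta+i\omega\zeta$ are $O(\|\zeta\|^2)$.

Say that a polynomial in $\zeta,\bar\zeta$ has \emph{weight} $m$ if
$\zeta\mapsto e^{it}\zeta$ multiplies it by $e^{imt}$. Differentiation along
$\dot\zeta=-i\omega\zeta$ multiplies it by $-im\omega$. The usual near-identity
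changes of variables, with coefficients depending on $\eta$, therefore remove the
quadratic terms of nonzero weight from $\dot\eta$. They also remove the quadratic
and cubic terms of weight other than $1$ from $\dot\zeta$, and they preserve
\eqref{firstorder}. This gives \eqref{reduced}, except for a possible quadratic
term of weight $0$ in $\dot\eta$. Write the corresponding tangent vector to
$\mathcal T$ as $(\Omega JX^*,\Omega'e_2)$.

\emph{Step 3: quadratic terms.} Let $\tilde\xi,\tilde\nu,\tilde s$ be the
quadratic terms of weight $0$ in $\xi$, $\nu$ and $s=2\nu^\parallel+|\nu|^2$. The
equations of motion give
\[
\Omega JX^*=\tilde\nu-\tilde\nu_\av,\qquad
\Omega'e_2=-\HH\tilde\xi-\alpha\tilde se_1-E_3(\zeta e_2,\bar\zeta e_2),\qquad
\tilde s=2\tilde\nu^\parallel+2\omega^2|\zeta|^2 .
\]
Differentiating $\nabla E(e^{tJ}X)=e^{tJ}\nabla E(X)$ gives
$E_3(JX^*,z)=J\HH z-\HH Jz$. Since $\pm2$ are free,
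\begin{equation}\label{rot}
E_3(JX^*,\zeta e_2)=0\qquad(\zeta\in V).
\end{equation}
Pairing the second equation with $e_2$, $e_1$ and $JX^*$ now yields $\Omega'=0$,
$\tilde s_\av=0$ and $\ip{\tilde s}{\sin\theta}=0$. By the first and third
equations, $\tilde s=\mathrm{const}-2\Omega R\sin\theta+2\omega^2|\zeta|^2$. Here
$|\zeta|^2$ is a combination of $\chi_0$ and $\chi_{\pm4}$, so it is orthogonal
to $\sin\theta$ because $N\ne3,5$. Hence $\Omega=0$, $\tilde s=s_0$, and
$\tilde\xi=\xi_0$ up to a multiple of $JX^*$. This holds for every $\eta$, which
proves \eqref{reduced}.

Write the quadratic terms of weight $2$ in $\nu$ and $s$ as $-2i\omega\Xi$ and
$S/\alpha$. The corresponding term of $\xi$ is $\Xi-\Xi_\av$. The velocity
equation and the definition of $s$ then give exactly \eqref{second}.

\emph{Step 4: cubic terms.} The quantity
$\Lambda=\frac12\Pi(\xi^\perp+\frac i\omega\nu^\perp)$ satisfies
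\[
\dot\Lambda+i\omega\Lambda
=-\frac i{2\omega}\Pi\big[\alpha s\nu+\nabla E(X^*+\xi)-\HH\xi\big]^\perp .
\]
It vanishes on the tangent plane to $\mathcal T$, and equals
$\zeta+O(\|\zeta\|^2)$ at $\eta=0$. So at $\eta=0$ the cubic term of weight $1$
on the left is $\mathsf C_0$. By Step 3 and \eqref{rot}, the one on the right is
\eqref{cubic}.

Now pair \eqref{cubic} with $\zeta$. The terms containing $\xi_0$ and $E_4$ are
purely imaginary, and $\ip{E_3(\bar\zeta e_2,\Xi)}{\zeta e_2}=-2\ip\Xi F$. Thus
\[
\Re\ip{\mathsf C_0}\zeta=-\frac\alpha{4\omega^2}\|s_0\|^2
+\frac12\Re\ip S{\zeta^2}-\frac1\omega\Im\ip\Xi F .
\]
By \eqref{second} and the symmetry of $\HH$,
\begin{equation}\label{work}
\Im\ip\Xi F=\Im\ip{\Xi^\parallel}S
=\frac1{4\omega}\Big(\frac1\alpha\|S\|^2+\omega^2\Re\ip S{\zeta^2}\Big),
\end{equation}
and \eqref{rate} follows.
\end{proof}

Only the last term of \eqref{rate} can be positive. For even $N$ a symmetry
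prevents this. Call a tuple \emph{even} or \emph{odd} according as
$z_{j+N/2}=z_j$ or $z_{j+N/2}=-z_j$.

\begin{lemma}\label{lem:even}
Assume {\rm(S)} with $N$ even, and that $4\omega^2$ is not an eigenvalue of $\HH$
on even tuples. Then the flock ring is stable for all $\alpha$ and $\theta_0$.
Nearby solutions converge to a flock ring at the rate $O(t^{-1/2})$, and this
rate is attained.
\end{lemma}

\begin{proof}
The matrix $\HH$ preserves parity and $\zeta^2$ is even. The tuple $F$ is odd,
because $X^*$ and $D^3W$ are odd. So the even parts $(\Xi_e,S_e)$ solve
\eqref{second} with $F=0$, and \eqref{work} gives
\[
\omega^2\Re\ip S{\zeta^2}=\omega^2\Re\ip{S_e}{\zeta^2}=-\|S_e\|^2/\alpha .
\]
If $S_e=0$, then $\Xi_e=0$ and hence $\zeta=0$. Thus \eqref{rate} is negative for
$\zeta\ne0$. Near the origin we obtain
$-C\|\zeta\|^3\le\frac d{dt}\|\zeta\|\le-c\|\zeta\|^3$ and
$|\dot\eta|\le-C\frac d{dt}\|\zeta\|$. This proves the assertions on the center
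manifold, and the center manifold theorem extends them to the full system.
\end{proof}

\subsection{Power law potentials}

For \eqref{power}, equation \eqref{radius} has the unique solution
\begin{equation}\label{R}
R^{a-b}=\sum_{l=1}^{N-1}\Big(2\sin\frac{\pi l}N\Big)^b\Big/
\sum_{l=1}^{N-1}\Big(2\sin\frac{\pi l}N\Big)^a .
\end{equation}
So $p_n$ and $c_m$ are analytic functions on the connected set $\{a>b>0\}$.
Moreover $c_0=p_1=\frac{a-b}{4NR^2}\sum_lr_l^a>0$.

For $N\ne4$, let $\Sigma_N$ be the set of $(a,b)$ for which some index is free,
or for which $N$ is even and $\Delta=0$. Let $\Sigma_4=\{p_2\Delta=0\}$.

\begin{theorem}\label{thm:generic}
Let $N\ge3$. The set $\Sigma_N$ is relatively closed and has measure zero. If
$(a,b)\notin\Sigma_N$, then for all $\alpha,\beta>0$ and every direction of
motion, the flock ring is stable for \eqref{model} if and only if the ring is
stable for \eqref{first}. In that case every nearby solution converges to a
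flock.
\end{theorem}

\begin{proof}
The set $\Sigma_N$ is the zero set of an analytic function, so for the first
claim it is enough to show that $(4,2)\notin\Sigma_N$. At this point
$R^2=\frac13$, $P(r_l)=\frac13-\frac43\cos\phi_l$ and
$Q(r_l)=\frac23(1-\cos\phi_l)$. Hence
\begin{equation}\label{42}
p_1=c_0=1,\qquad p_n=c_n=\tfrac13\quad(n\not\equiv0,\pm1).
\end{equation}
So $p_2\ne0$, $\Delta\ne0$ for even $N$, and there is no free index unless $N=4$.

For $N\ne4$ the equivalence follows from Lemma~\ref{lem:modes} and
Theorem~\ref{thm:main}. For $N=4$, the eigenvalues of $\HH$ on $\mathcal X$ are
$0$, $2p_1$, $p_2$, $p_2$ and $p_1\pm c_2$, and $\Delta=(p_1^2-c_2^2)^2$. Outside
$\Sigma_4$ only the first eigenvalue vanishes. If one is negative, both
linearizations have an eigenvalue with positive real part
\cite[Theorem 1]{ABCV}, and both equilibria are unstable. Otherwise the ring is
stable for \eqref{first} and (S) holds. On even tuples the eigenvalues of $\HH$
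are $0$ and $\omega^2$, so Lemma~\ref{lem:even} applies.
\end{proof}

\begin{remark}
For $(a,b)=(4,2)$ the ring is a global minimizer; see \cite{DLM} for all the
minimizers. Indeed, for $X\in\mathcal X$ with second moment matrix $M$,
\[
E(X)=\frac1{4N}\sum_j|X_j|^4+\frac14\|X\|^4+\frac12\operatorname{tr}M^2-\frac12\|X\|^2
\ge\frac34\|X\|^4-\frac12\|X\|^2\ge-\frac1{12},
\]
with equality at the ring. So this flock ring is stable for every $N\ge3$. For
$N\ge6$ it is degenerate, and hence not covered by \cite{CHM}: by \eqref{42},
$\HH$ annihilates $(\cos(3\phi_j)JX_j^*)_j$.
\end{remark}

\section{Instability for exceptional exponents}\label{sec:counter}

\subsection{The exceptional set}

\begin{lemma}\label{lem:onezero}
For \eqref{power} with $a<4$, at most one of the numbers $c_m$, $2\le m\le N/2$,
vanishes. They are all positive if $b=2$, and all negative if $a=2$.
\end{lemma}

\begin{proof}
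We use two classical identities, valid for $|q|<2$, $\varrho>0$, $\tau>0$ and
$0\le m\le N$:
\begin{gather*}
\varrho^{q/2}=1+\frac{\sin(\pi q/2)}\pi\int_0^\infty\lambda^{q/2}
\Big(\frac1{\lambda+1}-\frac1{\lambda+\varrho}\Big)d\lambda,\\
\frac1N\sum_{l=0}^{N-1}\frac{\cos m\phi_l}{2\cosh\tau-2\cos\phi_l}
=\frac{\cosh((N/2-m)\tau)}{2\sinh\tau\,\sinh(N\tau/2)} .
\end{gather*}
Take $\varrho=2-2\cos\phi_l$ and $\lambda=2\cosh\tau-2$. For $2\le m\le N-2$ we get
\begin{equation}\label{integral}
\frac1N\sum_{l=1}^{N-1}r_l^q(\cos m\phi_l-\cos\phi_l)
=\frac{\sin(\pi q/2)}\pi\int_0^\infty\Big(2R\sinh\frac\tau2\Big)^qK_m(\tau)\,d\tau,
\end{equation}
where
\[
K_m(\tau)=\frac{2\sinh\frac{(m-1)\tau}2\,\sinh\frac{(N-m-1)\tau}2}{\sinh\frac{N\tau}2}
=\frac{e^{-\tau}(1-e^{-(m-1)\tau})(1-e^{-(N-m-1)\tau})}{1-e^{-N\tau}}>0 .
\]
Since $2Q=(a-2)r^{a-2}-(b-2)r^{b-2}$, it follows that
$2\pi c_m=\int_0^\infty hK_m\,d\tau$ with
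\[
h(\tau)=d_a\Big(2R\sinh\frac\tau2\Big)^{a-2}-d_b\Big(2R\sinh\frac\tau2\Big)^{b-2},
\qquad d_t=(t-2)\sin\frac{\pi(t-2)}2 .
\]
On $(0,4)$ we have $d_t>0$, except that $d_2=0$. This settles the cases $a=2$ and
$b=2$. In the other cases $h$ changes sign exactly once, at some $\tau_0$.

Let $2\le m<m'\le N/2$. The function $\psi(t)=t\coth t$ is strictly convex, and
\[
\tau\frac d{d\tau}\log\frac{K_{m'}}{K_m}
=\psi\big(\tfrac{m'-1}2\tau\big)+\psi\big(\tfrac{N-m'-1}2\tau\big)
-\psi\big(\tfrac{m-1}2\tau\big)-\psi\big(\tfrac{N-m-1}2\tau\big)<0,
\]
because the first pair of arguments lies between the second pair and has the same
sum. With $\kappa=K_{m'}(\tau_0)/K_m(\tau_0)$, the function
$h\,(K_{m'}-\kappa K_m)$ thus has a strict constant sign away from $\tau_0$. So
$c_{m'}\ne\kappa c_m$, and $c_m$, $c_{m'}$ cannot both vanish.
\end{proof}

\begin{corollary}
For odd $N\ge5$ and $a<4$, we have $(a,b)\in\Sigma_N$ if and only if $c_3=0$.
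\end{corollary}

\begin{proof}
The index $1$ is not free, as $c_0>0$. A free index $n$ with $3\le n\le(N-1)/2$
would give two zeros in Lemma~\ref{lem:onezero}; for $n=(N-1)/2$ use
$c_{n+1}=c_n$.
\end{proof}

\begin{lemma}\label{lem:exponents}
Let $N\ge6$, $N\ne8$. For each $\delta\in(0,1)$ there are exponents $b<2<a$ with
$a-b=\delta$ such that $c_m=0$ exactly when $m\equiv\pm1,\pm3$. For small $\delta$
they satisfy {\rm(S)}. Moreover, for the potential $k/\delta$, as $\delta\to0$ we
have $c_2\to0$, and $\HH-4\omega^2$ converges to a negative definite matrix.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:onezero}, $c_3$ is positive at $(2+\delta,2)$ and negative at
$(2,2-\delta)$. So it vanishes on the segment between these points, and the same
lemma excludes further zeros. A free index $n$ has $n-1\equiv\pm1,\pm3$, so
$n\equiv\pm2$ or $n\equiv4$. The latter requires $c_5=0$, which forces $N=6$, and
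then $4\equiv-2$.

As $\delta\to0$, the potential $k/\delta$ converges to
$k_0(r)=\frac12r^2\log r-\frac14r^2$, locally uniformly on $(0,\infty)$ with all
derivatives. By \eqref{R}, $R$ converges to some $R_0>0$. For $k_0$ we have
$P=\log r+\frac12$ and $Q=\frac12$. So in the limit $p_1=c_0=\frac12$, and $c_m=0$
for $m\not\equiv0$. Differentiating \eqref{integral} at $q=0$ gives
$p_n=\frac12-\frac12\int_0^\infty K_n\,d\tau$. Since
$0<K_n<e^{-\tau}-e^{-n\tau}$,
\[
\frac1{2n}<p_n<\frac12\qquad(2\le n\le N-2).
\]
By \eqref{blocks}, the limiting $\HH$ on $\mathcal X$ has the simple eigenvalues
$0$ and $1$, with eigenvectors $JX^*$ and $X^*$. Its other eigenvalues are
$p_2,\dots,p_{N-1}$, each counted twice. So the limiting ring is a nondegenerate
minimizer with $\Delta\ne0$ and $\HH\le1<4p_2$. Nondegeneracy and $\Delta\ne0$
persist for small $\delta$.
\end{proof}

\subsection{Growth of a travelling wave}

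Let $N\ge7$ be odd. Assume (S), and that
$\mathsf R=(\HH_{22}-4\omega^2)^{-1}$ exists. Define
\[
G(\zeta)=F^\parallel-\HH_{12}\mathsf RF^\perp,\qquad
\Gamma=\Re\ip{G(\chi_2)}{\chi_4},\qquad
M_0=\sqrt2\,\|E_3\|\,\|\HH^{-1}\| .
\]
None of these depends on $\alpha$.

\begin{lemma}\label{lem:growth}
If $\Gamma>0$ and $\omega\ge16M_0$, then the flock ring is orbitally unstable for
all sufficiently large $\alpha$.
\end{lemma}

\begin{proof}
Until $\alpha$ is fixed below, all constants are independent of $\alpha\ge1$. The
matrix $\mathsf T=\HH_{11}-4\omega^2-\HH_{12}\mathsf R\HH_{21}$ is real and
symmetric. Eliminating $\Xi$ from \eqref{second} gives
\[
\Big(1+\frac i{4\omega\alpha}\mathsf T\Big)S=G(\zeta)-\frac{i\omega}4\mathsf T\zeta^2 .
\]
The inverse of the matrix on the left has norm at most one. So $S$ and $\Xi$ are
$O(\|\zeta\|^2)$. Since $\ip{\mathsf T\zeta^2}{\zeta^2}$ is real,
\begin{equation}\label{SG}
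\Re\ip S{\zeta^2}=\Re\ip{G(\zeta)}{\zeta^2}+O(\|\zeta\|^4/\alpha).
\end{equation}

Write $\zeta=A\chi_2+B\chi_{-2}$. Then
$s_0=2\omega^2(A\bar B\chi_4+\bar AB\chi_{-4})$ and
$\|s_0\|=2\sqrt2\,\omega^2|AB|$. As $\Pi\chi_{\pm6}=0$, formula \eqref{cubic}
becomes
\begin{gather*}
\mathsf C_0=\mathsf C^A\chi_2+\mathsf C^B\chi_{-2}
=-\alpha\omega^2\big(|B|^2A\chi_2+|A|^2B\chi_{-2}\big)+\mathcal E,\\
\|\mathcal E\|\le M_0\alpha\omega|AB|\,\|\zeta\|+M_1\|\zeta\|^3,
\end{gather*}
for some $M_1>0$. The first term of this bound comes from the part of $\xi_0$ that
is proportional to $\alpha$.

Let $\kappa=64M_1/(\alpha\omega^2)$, with $\alpha$ so large that
$\kappa\le\frac12$. Consider the cone $\mathcal K=\{|B|\le\kappa|A|\}$, in which
$\|\zeta\|\le2|A|$. At a nonzero point of its boundary,
\begin{equation}\label{cone}
\Re\Big(\frac{\mathsf C^B}B-\frac{\mathsf C^A}A\Big)
\le\Big(-\frac34\alpha\omega^2+4M_0\alpha\omega+\frac{16M_1}\kappa\Big)|A|^2
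\le-\frac14\alpha\omega^2|A|^2 .
\end{equation}
In $\mathcal K$ we have $\alpha\|s_0\|^2=O(|A|^4/\alpha)$ and
$\Re\ip{G(\zeta)}{\zeta^2}=(\Gamma+O(1/\alpha))|A|^4$. So \eqref{rate} and
\eqref{SG} give, for large $\alpha$,
\begin{equation}\label{grow}
4\Re\ip{\mathsf C_0(\zeta)}\zeta=\big(\Gamma+O(1/\alpha)\big)|A|^4
\ge\tfrac12\Gamma|A|^4\qquad(\zeta\in\mathcal K).
\end{equation}

Fix such an $\alpha$. The inequalities \eqref{cone} and \eqref{grow} are
homogeneous, and $\mathsf C_\eta$ is continuous in $\eta$. Hence there are
$\gamma,\rho_0>0$ such that, while $|\eta|\le\rho_0$ and $0<\|\zeta\|\le\rho_0$,
solutions of \eqref{reduced} satisfy
\[
\frac d{dt}\log\Big|\frac BA\Big|<0\quad\text{on }\partial\mathcal K,\qquad
\frac d{dt}\|\zeta\|\ge\gamma\|\zeta\|^3\quad\text{in }\mathcal K .
\]
Start from $\eta=0$, $B=0$ and an arbitrarily small $A\ne0$. The solution stays in
$\mathcal K$, and $|\dot\eta|\le C\frac d{dt}\|\zeta\|$ gives
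$|\eta|\le C\|\zeta\|$. It therefore reaches $\|\zeta\|=\rho_1$, for any fixed
$\rho_1<\min(\rho_0,\rho_0/C)$. If $\rho_1$ is small, \eqref{firstorder} shows
that $\|\nabla E(X)\|+\|v-v_\av\|\ge c\rho_1$ at that time. This quantity vanishes
on $\mathcal T$.
\end{proof}

\begin{lemma}\label{lem:gamma}
Let $N\ge7$ be odd, and take the exponents of Lemma~\ref{lem:exponents} with
$\delta$ small. Then $\Gamma>0$ for one of the orientations $\theta_0=0$,
$\theta_0=\pi$.
\end{lemma}

\begin{proof}
Multiplying $W$ by a positive constant multiplies $\Gamma$ by that constant, so we
may use $k/\delta$. For $\zeta=\chi_2$,
\[
F_j=-\frac{e^{4i\theta_j}}{2N}\sum_{l=1}^{N-1}
\nabla\partial_2^2W(X_j^*-X_{j+l}^*)\,(1-e^{2i\phi_l})^2 .
\]
Third derivatives of a radial function contain only the angular harmonics $\pm1$
and $\pm3$. So $F^\parallel$ and $F^\perp$ are combinations of
$\chi_1,\chi_3,\chi_5,\chi_7$, and $\ip{F^\parallel}{\chi_4}=0$. Write
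$F^\perp=\sum_{n\in\{1,3,5,7\}}f_n\chi_n$. The coefficients $f_n$ do not depend on
$\theta_0$, and they converge as $\delta\to0$.

To compute the limit of $f_1$, use a complex coordinate $z$ in the plane, so that
$\partial_2=i(\partial_z-\partial_{\bar z})$. The harmonic $-3$ of
$\partial_2^3W$ is $-i\partial_z^3W$, which equals $i\bar z/(4z^2)$ for the
potential $k_0$. Inserting $z=R_0e^{i\theta_j}(1-e^{i\phi_l})$ gives
\begin{equation}\label{f1}
f_1\to-\frac i{8NR_0}\sum_{l=0}^{N-1}(1-e^{-i\phi_l})(1+e^{i\phi_l})^2=\frac i{8R_0}.
\end{equation}

Since $c_3=0$, we have $\HH_{21}\chi_4=c_5\chi_6/(2i)$. Since $N$ is odd,
$\chi_n=\pm\chi_{N+n}$, with the upper sign for $\theta_0=0$ and the lower sign
for $\theta_0=\pi$. With $\mathsf R_n=\ip{\mathsf R\chi_n}{\chi_6}$ we obtain
\begin{equation}\label{Gamma}
\Gamma=\mp\frac{c_5}2\Re\sum_{n\in\{1,3,5,7\}}if_n\mathsf R_{N+n}.
\end{equation}

The vectors $\chi_4,\chi_6,\dots,\chi_{2N-4}$ form an orthonormal basis of the
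orthogonal complement of $\chi_0,\chi_{\pm2}$, which is invariant under
$\HH_{22}$. In this basis $\HH_{22}-4\omega^2$ is a real tridiagonal matrix $D$,
independent of $\theta_0$, whose entry between $\chi_n$ and $\chi_{n+2}$ is
$-c_{n+1}/2$. For even $n$ with $8\le n\le2N-4$, Cramer's rule gives
\[
\mathsf R_n=\frac{c_7}2\,\frac{c_9}2\cdots\frac{c_{n-1}}2\cdot
\frac{(p_4-4\omega^2)\det D_{>n}}{\det D},
\]
where $D_{>n}$ is the principal submatrix with indices greater than $n$. By
Lemma~\ref{lem:exponents}, the modulus of the last fraction stays between two
positive constants as $\delta\to0$.

None of the odd numbers $5,7,\dots,N$ is congruent to $\pm1$ or $\pm3$. Hence
$c_5\mathsf R_{N+1}\ne0$. Now let $n\in\{3,5,7\}$. If $N+n>2N-4$, then
$N+n\equiv-2$ or $0$, and $\mathsf R_{N+n}=0$. Otherwise the product for
$\mathsf R_{N+n}$ contains all the factors $c_m$ of $\mathsf R_{N+1}$ and also
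$c_{N+2}=c_2$, which tends to zero; any further factors are bounded. In both cases
$\mathsf R_{N+n}=o(\mathsf R_{N+1})$. By \eqref{f1} and \eqref{Gamma},
\[
\Gamma=\pm\frac{c_5\mathsf R_{N+1}}{16R_0}\,(1+o(1)).
\]
So $\Gamma$ is nonzero and has opposite signs for the two orientations.
\end{proof}

\begin{theorem}\label{thm:counter}
Let $N\ge6$, $N\ne8$. For every sufficiently small $\delta>0$ there are exponents
$b<2<a$ with $a-b=\delta$ for which the ring is a nondegenerate minimizer, hence
stable for \eqref{first}, and for which the following holds.
\begin{enumerate}
\item[(i)] If $N$ is odd, there is $u_*>0$ such that for each speed
$|u_0|\in(0,u_*]$ and all sufficiently large $\alpha$, with
$\beta=\alpha/|u_0|^2$, the flock ring of \eqref{model} is orbitally unstable for
one of the orientations $\theta_0\in\{0,\pi\}$.
\item[(ii)] If $N$ is even, the flock ring is stable for all $\alpha,\beta$ and
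$\theta_0$. Nearby solutions converge to a flock ring at the sharp rate
$t^{-1/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the exponents of Lemma~\ref{lem:exponents}. Part (ii) is
Lemma~\ref{lem:even}. For (i), choose $\theta_0$ by Lemma~\ref{lem:gamma}. The
normalization \eqref{scaling} multiplies $W$ by $|u_0|^{-2}$. This preserves $M_0$
and the sign of $\Gamma$, and multiplies $\omega$ by $|u_0|^{-1}$. So
$\omega\ge16M_0$ for small $|u_0|$, and Lemma~\ref{lem:growth} applies.
\end{proof}

\begin{remark}
In case (i) the ring satisfies every hypothesis of \cite{CHM} except (H5). By
Step 1 of Lemma~\ref{lem:center}, all solutions of the linearized system in
$(X,v)$ are bounded, so the instability is purely nonlinear. By
Theorem~\ref{thm:CS}, the same ring gives a stable flock of \eqref{model2}.
\end{remark}

\begin{remark}
Theorem~\ref{thm:counter} shows that an exceptional set is necessary in
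Theorem~\ref{thm:generic}. It does not decide stability at every point of
$\Sigma_N$. In particular we leave open the exceptional exponents for $N=5$ and
$N=8$, and the remaining values of $\alpha$, $\beta$ and $\theta_0$ in case (i).
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} P.-A. Absil and K. Kurdyka, \emph{On the stable equilibrium points
of gradient systems}, Systems Control Lett. 55 (2006), 573--577.

\bibitem{ABCV} G. Albi, D. Balagu\'e, J. A. Carrillo and J. von Brecht,
\emph{Stability analysis of flock and mill rings for second order models in
swarming}, SIAM J. Appl. Math. 74 (2014), 794--818. Numbering as in
arXiv:1304.5459.

\bibitem{BKSUV} A. L. Bertozzi, T. Kolokolnikov, H. Sun, D. Uminsky and
J. von Brecht, \emph{Ring patterns and their bifurcations in a nonlocal model of
biological swarms}, Commun. Math. Sci. 13 (2015), 955--985.

\bibitem{CMRT} F. Cao, S. Motsch, A. Reamy and R. Theisen, \emph{Asymptotic
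flocking for the three-zone model}, Math. Biosci. Eng. 17 (2020), 7692--7707.

\bibitem{Carr} J. Carr, \emph{Applications of Centre Manifold Theory}, Applied
Mathematical Sciences 35, Springer, 1981.

\bibitem{CHM} J. A. Carrillo, Y. Huang and S. Martin, \emph{Nonlinear stability
of flock solutions in second-order swarming models}, Nonlinear Anal. Real World
Appl. 17 (2014), 332--343.

\bibitem{CS} F. Cucker and S. Smale, \emph{Emergent behavior in flocks}, IEEE
Trans. Automat. Control 52 (2007), 852--862.

\bibitem{DLM} C. Davies, T. Lim and R. J. McCann, \emph{Classifying minimum
energy states for interacting particles: regular simplices}, Comm. Math. Phys.
399 (2023), 577--598.

\bibitem{DCBC} M. R. D'Orsogna, Y.-L. Chuang, A. L. Bertozzi and L. S. Chayes,
\emph{Self-propelled particles with soft-core interactions: patterns, stability,
and collapse}, Phys. Rev. Lett. 96 (2006), 104302.

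\bibitem{HJ} A. Haraux and M. A. Jendoubi, \emph{Convergence of solutions of
second-order gradient-like systems with analytic nonlinearities}, J. Differential
Equations 144 (1998), 313--320.

\bibitem{KSUB} T. Kolokolnikov, H. Sun, D. Uminsky and A. L. Bertozzi,
\emph{Stability of ring patterns arising from two-dimensional particle
interactions}, Phys. Rev. E 84 (2011), 015203.

\bibitem{LRC} H. Levine, W.-J. Rappel and I. Cohen, \emph{Self-organization in
systems of self-propelled particles}, Phys. Rev. E 63 (2000), 017101.

\bibitem{Loj} S. \L ojasiewicz, \emph{Une propri\'et\'e topologique des
sous-ensembles analytiques r\'eels}, in Les \'Equations aux D\'eriv\'ees
Partielles, CNRS, Paris, 1963, 87--89.

\bibitem{Pop} I. Popovici, \emph{Stability of translating states for
self-propelled swarms with quadratic potential}, arXiv:2309.01877.

\bibitem{Vil} C. Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. 202
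(2009), no. 950.

\end{thebibliography}

\end{document}
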